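\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{innerasmp}{Assumption}
\newenvironment{asmp}[1]{\renewcommand\theinnerasmp{#1}\innerasmp}{\endinnerasmp}

\newcommand{\myparagraph}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Critical Sample Size for Confidence Sets\\ under Generalized Self-Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

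\begin{document}
\maketitle

\begin{abstract}
This paper determines the sample size at which an M-estimator with a generalized self-concordant loss attains its asymptotic error bound. At a fixed confidence level it is of order $\log d+\rho^2d_\star$, where $d$ is the dimension, $d_\star$ is the effective dimension, and $\rho$ is the normalized self-concordance constant. This holds for every self-concordance exponent $\nu\ge2$, and we prove a matching lower bound. The previous sufficient condition, $\log d+(\rho^2d_\star)^{1/(3-\nu)}$, was limited to $\nu<3$. Our error bound has leading constant $1+\eps$, uses only two moments of the Hessian at the optimum, and yields a likelihood-ratio confidence set. The Wald set behaves differently: under assumptions at the optimum alone, the second term must be multiplied by $\log^{\nu-2}n$, and this factor suffices. We also give a sharp affine-invariant version of the theorem and a radius that can be computed from data. As an application, we extend the optimal guarantees for logistic regression from Gaussian designs to all log-concave designs.
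\end{abstract}

\section{INTRODUCTION}

The Wald and likelihood-ratio (LR) confidence sets are justified by limit theorems, both for well-specified models \cite{wilks} and for misspecified ones \cite{huber}. When there are many parameters, one needs to know how many observations it takes before these theorems predict the right size for the sets. This number is called the \emph{critical sample size}.

Spokoiny \cite{spok12} developed a general finite-sample theory under global conditions on the empirical process. A second line of work replaces such conditions by \emph{self-concordance} \cite{nn,sun}, which bounds the third derivative of the loss by a power $\nu/2$ of the second. Bach \cite{bach} used it for logistic regression, and Ostrovskii and Bach \cite{ob} for linear prediction with $\nu\in\{2,3\}$. Liu and Harchaoui \cite{lh} treated losses of arbitrary form with $\nu\in[2,3)$ and obtained confidence sets whose size is governed by the effective dimension $d_\star$.

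The sample size in \cite{lh} grows like $d_\star^{1/(3-\nu)}$, so the standard self-concordant case $\nu=3$ is out of reach. The reason is that averaging $n$ losses can multiply the self-concordance constant by $n^{\nu/2-1}$. We do not use self-concordance of the average. We bound the curvature of each loss from below along rays from the optimum, and we average afterwards. Table~\ref{tab:compare} summarizes the outcome.

\begin{table}[t]
\centering
\caption{Sufficient sample sizes, for fixed confidence level and moment constants. The last column shows where the Hessian is subject to moment conditions. A star marks a matching lower bound.}
\label{tab:compare}
\smallskip
\begin{tabular}{lllll}
\toprule
\textbf{Guarantee} & \textbf{Result} & \textbf{Exponent} & \textbf{Sample size} & \textbf{Conditions}\\
\midrule
Error & \cite[Thm.~1]{lh} & $2\le\nu<3$ & $\log d+(\rho^2d_\star)^{1/(3-\nu)}$ & at $\theta_\star$\\
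Wald, LR & \cite[Thm.~2, Cor.~3]{lh} & $2\le\nu<3$ & $d\log n+(\rho^2d_\star)^{1/(3-\nu)}$ & near $\theta_\star$\\
\midrule
Error, LR & Thm.~\ref{thm:main} & $\nu\ge2$ & $\log d+\rho^2d_\star$ \ ($*$) & at $\theta_\star$\\
Wald & Thm.~\ref{thm:wald}(a) & $\nu\ge2$ & $\log d+\rho^2d_\star\log^{\nu-2}n$ \ ($*$) & at $\theta_\star$\\
Wald & Thm.~\ref{thm:wald}(b) & $\nu\ge2$ & $\log^\nu d+\rho^2d_\star$ & near $\theta_\star$\\
\bottomrule
\end{tabular}
\end{table}

\myparagraph{Outline}
Sec.~\ref{sec:problem} sets up the problem. Sec.~\ref{sec:main} states the upper and lower bounds, sketches the proofs, and compares them with earlier work. Sec.~\ref{sec:examples} treats linear prediction, empirical likelihood, and logistic regression. The appendices contain the full proofs.

\section{PROBLEM FORMULATION}
\label{sec:problem}

Let $Z,Z_1,\dots,Z_n$ be i.i.d.\ and let $\ell(\theta;z)\in(-\infty,\infty]$, $\theta\in\R^d$, be a measurable loss. For every $z$, the function $\ell(\cdot;z)$ is convex and lower semicontinuous, its domain is open, and it is $C^3$ there, with gradient $S(\theta;z)$ and Hessian $H(\theta;z)$. The target $\theta_\star$ belongs to all these domains and satisfies
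\[
\E[S(\theta_\star;Z)]=0,\qquad H_\star:=\E[H(\theta_\star;Z)]\succ0 .
\]
Thus $\theta_\star$ minimizes the population risk $L(\theta):=\E[\ell(\theta;Z)]$. The model may be misspecified.

\myparagraph{Empirical risk minimization}
The empirical risk $L_n(\theta):=n^{-1}\sum_i\ell(\theta;Z_i)$ has gradient $S_n(\theta)$ and Hessian $H_n(\theta)$. We write $\theta_n$ for its minimizer. Existence and uniqueness of $\theta_n$ are part of what we prove.

\myparagraph{Confidence set}
Let $\norm u_J^2:=u^\top Ju$. For a threshold $t>0$, the two sets of interest are
\[
\mathcal C_{\rm LR}(t):=\{\theta:2n[L_n(\theta)-L_n(\theta_n)]\le t\},\qquad
\mathcal C_{\rm Wald}(t):=\{\theta:n\norm{\theta-\theta_n}^2_{H_n(\theta_n)}\le t\}.
\]
We ask for the smallest $n$ at which they contain $\theta_\star$ with probability $1-\delta$, when $t$ has the size suggested by the limit law. Throughout, $\delta\in(0,1/2]$ and $\eps\in(0,1]$.

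\section{MAIN RESULTS}
\label{sec:main}

\subsection{Preliminaries}

\myparagraph{Notation}
We use $\norm\cdot$ for the Euclidean and spectral norms and $a\wedge b$ for the minimum. The Dikin ellipsoid is $\Theta_r:=\{\theta:\norm{\theta-\theta_\star}_{H_\star}<r\}$, with $\Theta_0:=\{\theta_\star\}$.

\myparagraph{Effective dimension}
Let $G_\star$ be the covariance matrix of $S(\theta_\star;Z)$, and set
\[
\Omega_\star:=H_\star^{-1/2}G_\star H_\star^{-1/2},\qquad d_\star:=\Tr\Omega_\star,\qquad
d_\delta:=\Big(\sqrt{d_\star}+\sqrt{2\norm{\Omega_\star}\log(2/\delta)}\Big)^2 .
\]
In the classical theory, both statistics converge at $\theta_\star$ to the squared norm of a $\mathcal N(0,\Omega_\star)$ vector. Gaussian concentration bounds the upper $\delta/2$-quantile of this limit by $d_\delta$. We call $Q>0$ a \emph{score bound} if
\[
\Prob\big(n\norm{S_n(\theta_\star)}^2_{H_\star^{-1}}>Q\big)\le\delta/2 .
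\]

\myparagraph{Moments of the Hessian}
Let $A:=H_\star^{-1/2}H(\theta_\star;Z)H_\star^{-1/2}$, so that $\E A=I_d$. Define
\[
\sigma^2:=\norm{\E A^2},\qquad \kappa:=\sup_{\norm u=1}\E(u^\top Au)^2 .
\]
We have $1\le\kappa\le\sigma^2$. The first quantity suits Hessians of high rank. For Hessians of rank one, $\sigma^2\ge d$, whereas $\kappa$ is often bounded.

\subsection{Assumptions}

\begin{asmp}{1}[Generalized self-concordance \cite{sun}]\label{a:gsc}
There are $\nu\ge2$ and $R>0$ such that, for all $z$, all $\theta\in\dom\ell(\cdot;z)$, all $v$ and all $u\neq0$,
\begin{equation}\label{eq:gsc}
|D^3_\theta\ell(\theta;z)[v,v,u]|\le R\norm u^{3-\nu}\,\norm u_{H(\theta;z)}^{\nu-2}\,\norm v^2_{H(\theta;z)},
\end{equation}
with the convention $0^0=1$.
\end{asmp}

The normalized constant is $\rho:=R\sup\{\norm u^{3-\nu}:\norm u_{H_\star}=1\}$. It equals $R\lambda_{\min}(H_\star)^{(\nu-3)/2}$ if $\nu\le3$ and $R\lambda_{\max}(H_\star)^{(\nu-3)/2}$ if $\nu>3$. The next assumption is weaker and does not refer to the Euclidean norm.

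\begin{asmp}{1$'$}[Data-dependent self-concordance]\label{a:gsc2}
For some $\nu\ge2$, inequality \eqref{eq:gsc} holds with $R\norm u^{3-\nu}$ replaced by a measurable function $R(u;z)\in[0,\infty)$ that is positively homogeneous of degree $3-\nu$ in $u$.
\end{asmp}

In this case the relevant constant is an average at the optimum,
\[
\gamma:=\sup_{\norm u_{H_\star}=1}\E\big[R(u;Z)\,\norm u^\nu_{H(\theta_\star;Z)}\big].
\]
Our first two theorems need no tail conditions. The following ones serve to evaluate the score bound and to analyze the Wald set.

\begin{asmp}{2}[Sub-Gaussian gradient]\label{a:subg}
We have $G_\star\succ0$ and $\norm{u^\top S(\theta_\star;Z)}_{\psi_2}\le K_1\norm u_{G_\star}$ for all $u$.
\end{asmp}

\begin{asmp}{3}[Sub-exponential Hessian]\label{a:hess}
There are $K_2\ge1$ and $r\ge0$ such that every $\theta\in\Theta_r$ lies in the domain of all the losses, $H(\theta):=\E[H(\theta;Z)]\succ0$, and
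\[
\E\exp\big(H(\theta)^{-1/2}H(\theta;Z)H(\theta)^{-1/2}/K_2\big)\preceq eI_d .
\]
\end{asmp}

\myparagraph{Remark}
The matrix Bernstein condition of \cite{lh}, with parameter $b$ and variance $\sigma_H^2$, implies Asm.~\ref{a:hess} with $K_2=2\max\{1,b,\sigma_H\}$; see \cite[Lem.~6.11]{wainwright}. In turn, Asm.~\ref{a:hess} implies $\sigma\le2K_2$.

\subsection{Main Results}

We write $C$ for an absolute constant. The symbol $\gtrsim$ hides a sufficiently large constant that depends only on $K_1,K_2,\nu,\eps$.

\begin{theorem}\label{thm:main}
Suppose that Asm.~\ref{a:gsc} holds and that $Q$ is a score bound. If
\begin{equation}\label{eq:n1}
n\ge\frac{32\sigma^2}{\eps^2}\log\frac{2d}\delta+25\Big(\frac8\eps\Big)^{\max\{2,\nu-2\}}\rho^2\sigma^{2(\nu-2)}Q,
\end{equation}
then, with probability at least $1-\delta$, the minimizer $\theta_n$ exists and is unique, and
\begin{equation}\label{eq:conclusion}
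\norm{\theta_n-\theta_\star}^2_{H_\star}\le(1+\eps)\frac Qn,\qquad
\theta_\star\in\mathcal C_{\rm LR}\big((1+\eps)Q\big)\subset\Theta_{5\sqrt{Q/n}} .
\end{equation}
\end{theorem}

The second theorem is the affine-invariant counterpart.

\begin{theorem}\label{thm:affine}
Suppose that Asm.~\ref{a:gsc2} holds and that $Q$ is a score bound. The conclusion of Thm.~\ref{thm:main} holds if
\begin{equation}\label{eq:n2}
n\ge C\eps^{-2}\big[\kappa\,(d+\log(1/\delta))+\nu^2\gamma^2Q\big].
\end{equation}
\end{theorem}

By Markov's inequality, $Q=2d_\star/\delta$ is a score bound whenever $0<d_\star<\infty$. With light tails we can use the Gaussian value.

\begin{proposition}\label{prop:score}
Under Asm.~\ref{a:subg}, if $n\ge CK_1^6\eps^{-3}\log(2/\delta)$, then $(1+\eps)d_\delta$ is a score bound.
\end{proposition}

Consequently, under Asms.~\ref{a:gsc}, \ref{a:subg} and \ref{a:hess} with $r=0$, we have $n\norm{\theta_n-\theta_\star}_{H_\star}^2\le(1+\eps)d_\delta$ and $\theta_\star\in\mathcal C_{\rm LR}((1+\eps)d_\delta)$ with probability at least $1-\delta$ as soon as
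\begin{equation}\label{eq:clean}
n\gtrsim\log(2d/\delta)+\rho^2d_\delta .
\end{equation}
We turn to the Wald set, which also requires an upper bound on $H_n(\theta_n)$.

\begin{theorem}\label{thm:wald}
Suppose that Asms.~\ref{a:gsc} and \ref{a:subg} hold, together with one of the following.
\begin{enumerate}
\item[(a)] Asm.~\ref{a:hess} holds with $r=0$, and $n\gtrsim\log(2d/\delta)+\rho^2d_\delta\log^{\nu-2}(2n/\delta)$.
\item[(b)] Asm.~\ref{a:hess} holds with $r>0$; on $\Theta_r$ the risk $L$ is $C^3$, has Hessian $H(\theta)$ and satisfies \eqref{eq:gsc}; and $n\gtrsim\log^\nu(2d/\delta)+(\rho^2+r^{-2})d_\delta$.
\end{enumerate}
Then, with probability at least $1-\delta$, the minimizer $\theta_n$ exists and is unique, and
\[
(1-\eps)H_\star\preceq H_n(\theta_n)\preceq(1+\eps)H_\star,\qquad
\theta_\star\in\mathcal C_{\rm Wald}\big((1+\eps)d_\delta\big).
\]
\end{theorem}

Case (b) is the setting of \cite[Thm.~2]{lh}, where $r$ is of order $1/\rho$. The next theorem shows that \eqref{eq:n1} and \eqref{eq:n2} are optimal for fixed $\eps$ and $\nu$. It also shows that \eqref{eq:clean} is not enough for the Wald set when $\nu>2$.

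\begin{theorem}\label{thm:lower}
For $\nu\ge2$ and $C_0\ge1$ there is $c=c(\nu,C_0)>0$ with the following property. Let $\delta\le1/100$, $d\ge1$, $\rho,\lambda>0$ and $\Omega\succ0$ be given. Each model below has $H_\star=\lambda I_d$ and a Gaussian gradient $S(\theta_\star;Z)$ with $\Omega_\star=\Omega$.
\begin{enumerate}
\item[(a)] Let $\sigma^2\ge2$ and $n\le c[\sigma^2\log(2d/\delta)+\rho^2\sigma^{2(\nu-2)}d_\delta]$. There is a model satisfying Asm.~\ref{a:gsc} with constants $\rho,\sigma$ in which, with probability greater than $\delta$, either $L_n$ has no minimizer or
\[
\min\big\{\norm{\theta_n-\theta_\star}^2_{H_\star},\ 2[L_n(\theta_\star)-L_n(\theta_n)]\big\}>C_0d_\delta/n .
\]
\item[(b)] Let $\kappa\ge6$, $\gamma>0$ and $n\le c[\kappa(d+\log(1/\delta))+\gamma^2d_\delta]$. The same happens in a model satisfying Asm.~\ref{a:gsc2} with constants at most $\kappa,\gamma$.
\item[(c)] Let $\nu>2$, $d=1$ and $c^{-1}\log(2/\delta)\le n\le c\rho^2d_\delta\log^{\nu-2}(2n/\delta)$. There is a model satisfying Asm.~\ref{a:gsc} with constant $\rho$, and Asm.~\ref{a:hess} with $r=0$ and $K_2=3$, in which, with probability greater than $\delta$, the minimizer exists and $\theta_\star\notin\mathcal C_{\rm Wald}(C_0d_\delta)$.
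\end{enumerate}
\end{theorem}

We now sketch the proofs of the upper bounds. The central object is the \emph{radial curvature}
\[
\mu_n(r):=\inf\big\{u^\top H_n(\theta_\star+tu)u:\ \norm u_{H_\star}=1,\ 0\le t\le r,\ \theta_\star+tu\in\dom L_n\big\}.
\]
It tests the Hessian at each point only in the direction of the ray through that point. By the usual convexity argument \cite{hp,bach}, this suffices to localize the estimator.

\begin{proposition}\label{prop:local}
Under Asm.~\ref{a:gsc2}, suppose that $\mu_n(r)\ge\mu>0$ and $s:=\norm{S_n(\theta_\star)}_{H_\star^{-1}}<\mu r/2$. Then $\theta_n$ exists and is unique, and
\[
\norm{\theta_n-\theta_\star}_{H_\star}\le\frac s\mu,\qquad 2[L_n(\theta_\star)-L_n(\theta_n)]\le\frac{s^2}\mu,\qquad
\Big\{L_n<L_n(\theta_\star)+\frac{\mu r^2}2-sr\Big\}\subset\Theta_r .
\]
\end{proposition}

The main step is to bound $\mu_n(r)$ from below at a radius that does not shrink with $n$.

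\begin{proposition}\label{prop:radial}
Let $r,x>0$.
\begin{enumerate}
\item[(a)] Under Asm.~\ref{a:gsc}, with probability at least $1-e^{-x}$,
\[
\mu_n(r)\ge1-\sigma\sqrt{2(x+\log d)/n}-2(\rho\sigma^{\nu-2}r)^{2/\max\{2,\nu-2\}} .
\]
\item[(b)] Under Asm.~\ref{a:gsc2}, with probability at least $1-3e^{-x}$,
\[
\mu_n(r)\ge1-20\sqrt{\kappa(d+x)/n}-648\,\nu\gamma r .
\]
\end{enumerate}
\end{proposition}

For (a), we observe that the curvature of one loss along a ray is at least a \emph{concave} function $\Phi$ of its initial value $u^\top Au$. Since $\Phi(u^\top Au)\ge u^\top\Phi(A)u$, a single random matrix controls all rays, and no covering is needed. For (b), we show that the variation of each Hessian is controlled by a \emph{seminorm}, even if $R(\cdot;z)$ is irregular. A seminorm is unlikely to become much smaller under a Gaussian perturbation, which lets us apply a PAC-Bayesian inequality. For Thm.~\ref{thm:wald}, we compare $H(\theta_n;Z_i)$ with the Hessian at an estimator computed without $Z_i$.

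\subsection{Approximating the effective dimension}

Let $G_n(\theta):=n^{-1}\sum_iS(\theta;Z_i)S(\theta;Z_i)^\top$. Define $d_{n,\delta}$ by the formula for $d_\delta$, with $\Omega_\star$ replaced by
\[
H_n(\theta_n)^{-1/2}G_n(\theta_n)H_n(\theta_n)^{-1/2}.
\]

\begin{proposition}\label{prop:dn}
In the setting of Thm.~\ref{thm:wald}(a), suppose also that $n\gtrsim\log(2/\delta)\log(2nd/\delta)$. Then, with probability at least $1-\delta$, we have $|d_{n,\delta}/d_\delta-1|\le\eps$ and
\[
\theta_\star\in\mathcal C_{\rm Wald}\big((1+\eps)d_{n,\delta}\big)\cap\mathcal C_{\rm LR}\big((1+\eps)d_{n,\delta}\big).
\]
\end{proposition}

These two sets involve no unknown constant, since $K_1$ and $K_2$ affect only the sample size. The plug-in estimator of $d_\star$ was studied in \cite{lh} for $n\gtrsim d\log n$, under a Lipschitz condition on $S(\theta;z)S(\theta;z)^\top$ and sub-Gaussianity in a neighborhood of $\theta_\star$. These three conditions are not needed here.

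\subsection{Discussion}

\myparagraph{Comparison to recent non-asymptotic theory}
In our notation, \cite[Thm.~1]{lh} assumes $\nu<3$ and
\[
n\gtrsim\log(2d/\delta)+[\rho^2d_\star\log(e/\delta)]^{1/(3-\nu)}.
\]
It also assumes a Bernstein condition on $A$ and self-concordance of $L$, neither of which appears in Thm.~\ref{thm:main}. Their sample size condition implies \eqref{eq:clean}, and it also implies the condition of Thm.~\ref{thm:wald}(a). Hence both confidence sets are valid under the hypotheses that \cite{lh} use for the error bound alone, and $n$ may be much smaller than $d$.

For $\nu=2$, averaging preserves the self-concordance constant. Linear dependence on the effective dimension was known in that case \cite{lh}; see also \cite{mf} for regularized estimators. Spokoiny \cite{spok24} obtains sharp expansions in terms of the effective dimension when the random part of the risk is linear in $\theta$, so that the Hessian is deterministic. Recent model-specific results concern logistic regression \cite{clm,cpz} and Poisson regression \cite{lr}. We compare with \cite{ob,clm,cpz} in Sec.~\ref{sec:examples}.

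\myparagraph{Origin of the techniques}
That lower bounds on nonnegative processes need only few moments is the theme of \cite{mendelson,oliveira}. The use of Gaussian PAC-Bayesian smoothing for quadratic forms comes from \cite{ac,oliveira}, and Step~1 in the proof of Prop.~\ref{prop:radial}(b) adapts Oliveira's argument. PAC-Bayesian bounds were applied to logistic Hessians in \cite{clm} and to norms of random vectors in \cite{zhiv}. Leave-one-out comparisons are standard in high-dimensional M-estimation \cite{elkaroui}.

\myparagraph{Limitations}
We do not claim that the dependence on $\eps$, or the power of the additive logarithm in Thm.~\ref{thm:wald}(b), is optimal. Our sets have coverage at least $1-\delta$. Exact $\chi^2$ calibration is a stronger property, which already requires $n\gg d^{3/2}$ in logistic regression \cite{cpz}.

\section{EXAMPLES AND APPLICATIONS}
\label{sec:examples}

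\subsection{Examples}

\begin{example}[Linear prediction]\label{ex:glm}
Let $\ell(\theta;z)=f(y,\theta^\top x)$, where $|f'''|\le R(f'')^{\nu/2}$ in the second argument and $\nu\in[2,3]$. Then Asm.~\ref{a:gsc2} holds with $R(u;z)=R|u^\top x|^{3-\nu}$. Suppose that $\E[XX^\top]\preceq\beta H_\star$, which is not needed if $\nu=3$. The Cauchy--Schwarz and H\"older inequalities give $\gamma^2\le R^2\kappa\beta^{3-\nu}$. At a fixed confidence level, Thm.~\ref{thm:affine} thus applies once $n$ is of order
\[
\kappa\,(d+R^2\beta^{3-\nu}d_\star).
\]
Here $\kappa$ is the largest normalized fourth moment of a marginal of $(f'')^{1/2}X$ at $\theta_\star$. For $\nu\in\{2,3\}$, Ostrovskii and Bach \cite{ob} need $n$ of order $\beta^{3-\nu}d\,d_\star$, up to a logarithm, if this vector is sub-Gaussian at $\theta_\star$. They need $\beta^{3-\nu}d_\star+d\log d$ if it is sub-Gaussian throughout a Dikin ellipsoid. For the estimation error, we obtain the second rate without the logarithm, from fourth moments at $\theta_\star$ alone.
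\end{example}

\begin{example}[Empirical likelihood]
Let $\E Z=0$ and $\ell(\theta;z)=-\log(1+\theta^\top z)$. Then $\theta_\star=0$, $\nu=3$, $R=2$, and $2n[L_n(0)-L_n(\theta_n)]$ is the empirical likelihood ratio statistic for the mean \cite{owen}. The population risk can be infinite at every $\theta\ne0$. Nevertheless, by Thm.~\ref{thm:affine}, the statistic is at most $(1+\eps)Q$ with probability $1-\delta$ once $n\ge C\kappa\eps^{-2}(d+\log(1/\delta)+Q)$.
\end{example}

\subsection{Logistic Regression with Log-Concave Design}

Let $\varphi(s):=\log(1+e^s)$ and $\ell(\theta;z):=\varphi(\theta^\top x)-y\theta^\top x$. Suppose that $Y\in\{0,1\}$ and $\Prob(Y=1\mid X)=\varphi'(\theta_\star^\top X)$.

\begin{corollary}\label{cor:logistic}
Let $X$ have a log-concave density and let $p:=\E\varphi''(\theta_\star^\top X)$. If $n\ge C(d+\log(1/\delta))/p$, then, with probability at least $1-\delta$, the maximum likelihood estimator exists and
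\[
\max\big\{\norm{\theta_n-\theta_\star}_{H_\star}^2,\ L_n(\theta_\star)-L_n(\theta_n),\ L(\theta_n)-L(\theta_\star)\big\}\le C\,\frac{d+\log(1/\delta)}n .
\]
If $X$ is centered with identity covariance, then $1/p\le CB$, where $B:=\max\{e,\norm{\theta_\star}\}$.
\end{corollary}

For Gaussian designs, Chardon, Lerasle and Mourtada \cite{clm} proved this risk bound and showed that $B(d+\log(1/\delta))$ observations are necessary, up to a constant. Their theorem for regular designs, a class that contains the isotropic log-concave ones, has a factor $\log^4B$ in both the sample size and the risk. Cor.~\ref{cor:logistic} removes both factors for log-concave designs. For the LR statistic alone and a Gaussian design, \cite{cpz} prove the bound without the factor $B$ in the sample size.

\appendix

\section{Proof of main results}

We change variables by $\theta\mapsto H_\star^{1/2}(\theta-\theta_\star)$. From now on $\theta_\star=0$, $H_\star=I_d$ and $G_\star=\Omega_\star$. Asm.~\ref{a:gsc} holds with $\rho$ in place of $R$, and the other constants do not change. We write
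\[
\alpha:=\nu/2-1,\qquad A_i:=H(0;Z_i),\qquad \xi_i:=S(0;Z_i),
\]
and $P_n$ for the average over the sample. Lems.~\ref{lem:stable}--\ref{lem:anti} are stated and proved in Appx.~\ref{sec:tools}.

\subsection{Localization}

\begin{proof}[Proof of Prop.~\ref{prop:local}]
For a unit vector $u$ and $0\le t\le r$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
L_n(tu)-L_n(0)\ge-st+\mu t^2/2 .
\end{equation}
This is trivially true outside the domain. The sublevel set in the statement is convex, contains $0$, and misses the sphere of radius $r$. So it lies in $\Theta_r$, and lower semicontinuity yields a minimizer there. We have $H_n(0)\succ0$, and the kernel of $H(\theta;z)$ does not depend on $\theta$ by Lem.~\ref{lem:stable}. Hence $L_n$ is strictly convex and the minimizer is unique. Writing $\theta_n=tu$, we get $0=u^\top S_n(tu)\ge-s+\mu t$. Finally, the right side of \eqref{eq:taylor} is at least $-s^2/(2\mu)$.
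\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:radial}(a)]
Fix a unit vector $u$ and let $\phi(t):=u^\top H(tu;Z_i)u$. By Asm.~\ref{a:gsc}, $|\phi'|\le\rho\phi^{1+\alpha}$. If $\phi(0)>0$, then $\phi$ stays positive, and $(\phi^{-\alpha})'\le\alpha\rho$ for $\alpha>0$, while $(\log\phi)'\ge-\rho$ for $\alpha=0$. In all cases, for $t\le r$ with $tu$ in the domain,
\[
\phi(t)\ge\Phi(\phi(0)),\qquad \Phi(a):=a\,(1+\alpha\rho ra^\alpha)^{-1/\alpha},
\]
where $\Phi(a):=ae^{-\rho r}$ if $\alpha=0$. The function $\Phi$ is concave on $[0,\infty)$, since for $\alpha>0$ its derivative $(1+\alpha\rho ra^\alpha)^{-1-1/\alpha}$ decreases. Jensen's inequality in an eigenbasis of $A_i$ gives $\Phi(u^\top A_iu)\ge u^\top\Phi(A_i)u$. Therefore
\[
\mu_n(r)\ge\lambda_{\min}\big(P_n\Phi(A)\big).
\]
Since $0\le\Phi(a)\le a$, we have $\E\Phi(A)^2\preceq\sigma^2I_d$. To bound the mean, put $\zeta:=\rho\sigma^{2\alpha}r$ and $y:=\rho ra^\alpha=\zeta(a/\sigma^2)^\alpha$. If $\alpha\le1$, then
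\[
\Phi(a)\ge ae^{-y}\ge a(1-y)\ge a-\zeta(a+a^2/\sigma^2).
\]
If $\alpha>1$, then $(1+\alpha y)^{1/\alpha}\le1+(\alpha y)^{1/\alpha}$ and $\alpha^{1/\alpha}\le2$, so $\Phi(a)\ge a-2\zeta^{1/\alpha}a^2/\sigma^2$. In both cases $\E\Phi(A)\succeq(1-2\zeta^{1/\max\{1,\alpha\}})I_d$. Now apply Lem.~\ref{lem:matrix}(a).
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:radial}(b)]
We suppress $z$ from the notation. Let $a(y):=y^\top H(0;z)y$ and $w(y):=R(y;z)a(y)^\alpha$, with $w(0):=0$. Then
\[
\E a(y)=\norm y^2,\qquad\E a(y)^2\le\kappa\norm y^4,\qquad\E[a(y)w(y)]\le\gamma\norm y^3 .
\]
Set $\eta:=\sqrt{\kappa(d+x)/n}$ and $M:=\kappa/\eta$, so that $M(d+x)/n=\eta$. Let $F(y):=a(y)\wedge M$. Lem.~\ref{lem:stable} provides a seminorm $N\le2\nu w$ such that, for unit $u$ and $t\le r$ with $tu$ in the domain,
\begin{equation}\label{eq:split}
u^\top H(tu;z)u\ge F(u)-F(u)\,\big(1\wedge rN(u)\big).
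\end{equation}
Let $g\sim\mathcal N(0,I_d/d)$. We bound the two terms uniformly in $u$.

\emph{Step 1. The truncated quadratic form.}
For $s\ge0$ we have $e^{-s}\le1-s+s^2/2$ and $s\wedge M\ge s-s^2/(4M)$. Thus
\[
M\log\E e^{-F(y)/M}\le-\norm y^2+\tfrac34\eta\norm y^4 .
\]
Also $\E\norm{u+g}^2=2$ and $\E\norm{u+g}^4=4+6/d\le10$. By Lem.~\ref{lem:pac} for $-F/M$, with probability at least $1-e^{-x}$,
\[
P_n\E_gF(u+g)\ge2-8.5\eta\quad\text{for all unit }u.
\]
Let $T:=\Tr H(0;z)/d$. By concavity, $\E_gF(u+g)\le(a(u)+T)\wedge M\le F(u)+T\wedge M$. We have $\E T=1$ and $\E T^2\le\kappa$. Since $e^s\le1+s+s^2$ on $[0,1]$, Chernoff's bound gives $P_n(T\wedge M)\le1+\kappa/M+Mx/n\le1+2\eta$ with probability at least $1-e^{-x}$. On these two events, $P_nF(u)\ge1-10.5\eta$ for all unit $u$.

\emph{Step 2. The loss of curvature.}
Let $\tilde F(y):=F(y)(1\wedge2\nu rw(y))\in[0,M]$. Since $e^s\le1+2s$ on $[0,1]$,
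\[
M\log\E e^{\tilde F(y)/M}\le4\nu\gamma r\norm y^3 .
\]
Moreover, $\E\norm{3u+g}^3\le(3+3^{1/4})^3\le81$, because $\E\norm g^4\le3$. By Lem.~\ref{lem:pac} for $\tilde F/M$, with probability at least $1-e^{-x}$,
\[
P_n\E_g\tilde F(3u+g)\le324\,\nu\gamma r+4.5\eta\quad\text{for all unit }u .
\]
Both $\sqrt a$ and $N$ are seminorms. By Lem.~\ref{lem:anti}, with probability at least $1/2$ over $g$, we have both $a(3u+g)\ge a(u)$ and $2\nu w(3u+g)\ge N(3u+g)\ge N(u)$. Hence, for every $z$ and $u$,
\[
F(u)\big(1\wedge rN(u)\big)\le2\,\E_g\tilde F(3u+g).
\]
Averaging \eqref{eq:split} over the sample gives $\mu_n(r)\ge1-19.5\eta-648\nu\gamma r$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Thms.~\ref{thm:main} and \ref{thm:affine}]
Let $q:=\sqrt{Q/n}$, $r:=5q$ and $\mu:=1/(1+\eps)\in[1/2,1-\eps/2]$. Under \eqref{eq:n1}, apply Prop.~\ref{prop:radial}(a) with $x=\log(2/\delta)$. Under \eqref{eq:n2}, apply part (b) with $x=\log(6/\delta)$. In either case both error terms are at most $\eps/4$. So, with probability at least $1-\delta$, we have $\mu_n(r)\ge\mu$ and $s=\norm{S_n(0)}\le q<\mu r/2$. Prop.~\ref{prop:local} gives the error bound and the coverage in \eqref{eq:conclusion}. Every $\theta\in\mathcal C_{\rm LR}((1+\eps)Q)$ satisfies
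\[
L_n(\theta)-L_n(0)\le q^2<\tfrac54q^2\le\mu r^2/2-sr,
\]
and therefore lies in $\Theta_r$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:score}]
For all $y\in\R^d$,
\[
\log\E e^{y^\top\xi_1}\le\tfrac12\norm y_{\Omega_\star}^2+CK_1^3\norm y_{\Omega_\star}^3 .
\]
If $K_1\norm y_{\Omega_\star}\le1$, this follows from $e^t\le1+t+t^2/2+|t|^3e^{|t|}/6$. Otherwise it follows from the sub-Gaussian bound $CK_1^2\norm y^2_{\Omega_\star}$ on the left side. Put $x:=\log(2/\delta)$, $\eta:=\eps/10$, and
\[
\omega:=\max\Big\{\norm{\Omega_\star},\frac{\eta^2d_\star}x\Big\},\quad
\lambda:=\sqrt{\frac{2x}{n\omega}},\quad s^2:=\frac\lambda{\sqrt{nd_\star}},\quad
V:=\frac{2x}n+\lambda\sqrt{\frac{d_\star}n}\le\frac{4x}{\eta n}.
\]
For unit $u$ and $y\sim\mathcal N(\lambda u,s^2I_d)$, we have $\E\norm y^2_{\Omega_\star}\le V$ and $\E\norm y_{\Omega_\star}^4\le3V^2$. Also $(\lambda^2/(2s^2)+x)/n=V/2$. Apply Lem.~\ref{lem:pac} to $y^\top S(0;z)$ and take the supremum over $u$. With probability at least $1-\delta/2$,
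\[
\lambda\norm{S_n(0)}\le V(1+CK_1^3\sqrt V)\le(1+\eta)V .
\]
It remains to note that $\sqrt n\,V/\lambda=\sqrt{2x\omega}+\sqrt{d_\star}\le(1+\sqrt2\eta)\sqrt{d_\delta}$ and $(1+\eta)^2(1+\sqrt2\eta)^2\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:wald}]
In this proof and the next, $c,C,C_1$ depend only on $K_1,K_2,\nu$. Let $\eta\le1/2$ be a small multiple of $\eps$, and put
\[
q:=\sqrt{d_\delta/n},\qquad\Lambda_0:=\log(2n/\delta),\qquad\Lambda:=\log(2nd/\delta).
\]
By the choice of the constant in $\gtrsim$, we can make $\Lambda/n$ and $\rho q$ as small as we wish in terms of $\eta,K_1,K_2,\nu$. The same is true of $\rho q\Lambda_0^\alpha$ in case (a), and of $\Lambda^\nu/n$ and $q/r$ in case (b).

We work on the event $\norm{S_n(0)}\le(1+\eta)q$, which has probability at least $1-\delta/2$ by Prop.~\ref{prop:score}. We intersect it with at most ten further events, including those in the next proof, each of probability at least $1-\delta/20$. First, Props.~\ref{prop:local} and \ref{prop:radial}(a) show that $\theta_n$ exists, is unique, and satisfies
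\begin{equation}\label{eq:err}
\norm{\theta_n}^2\le(1+C\eta)q^2,\qquad2[L_n(0)-L_n(\theta_n)]\le(1+C\eta)q^2 .
\end{equation}
It thus suffices to prove that $\norm{H_n(\theta_n)-I_d}\le C\eta$. Let $N_i$ be the seminorm of Lem.~\ref{lem:stable} for $\ell(\cdot;Z_i)$ at $0$, so that $N_i(y)\le2\nu\rho\norm y^{1-2\alpha}\norm y_{A_i}^{2\alpha}$.

\emph{Step 1. Strong convexity after deleting observations.}
Let $M:=2\sigma^2$, and obtain $\tilde A_i$ from $A_i$ by truncating its eigenvalues at $M$. Then $\E\tilde A_i\succeq I_d-\E A^2/(4M)\succeq\frac78I_d$. By Lem.~\ref{lem:matrix} we may assume that
\begin{equation}\label{eq:hess0}
P_n\tilde A\succeq\tfrac34I_d,\qquad\norm{P_nA-I_d}\le\eta .
\end{equation}
For any unit $u$, at most $n/(8M)$ indices then have $u^\top A_iu>16M$. The other indices satisfy $N_i(tu)\le1/2$ for $0\le t\le r_0:=c/\rho$, and hence $H(tu;Z_i)\succeq\tilde A_i/2$. Let $B$ be any set of at most $n/(8M)$ indices, possibly empty, and let $L^B:=n^{-1}\sum_{i\notin B}\ell(\cdot;Z_i)$. Since $\tilde A_i\preceq MI_d$,
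\begin{equation}\label{eq:strong}
\nabla^2L^B\succeq\tfrac12\big(\tfrac34-\tfrac14\big)I_d=\tfrac14I_d\quad\text{on }\Theta_{r_0}\cap\dom L^B .
\end{equation}

\emph{Step 2. Leaving out a block.}
Let $m:=1$ in case (a) and $m:=\lceil C\Lambda/\eta^2\rceil$ in case (b). In both cases $m\Lambda_0\le n$ and $2m\le n/(8M)$. Fix a partition of the indices into blocks $B$ with $m\le|B|<2m$. By the tail bound for sub-Gaussian vectors \cite{hkz}, we have $\norm{\sum_{i\in B}\xi_i}^2\le C|B|(d_\star+\norm{\Omega_\star}x)$ with probability at least $1-e^{-x}$. By a union bound, we may assume that $\norm{\sum_{i\in B}\xi_i}^2\le Cm\Lambda_0d_\delta$ for all blocks.

It follows that $\norm{\nabla L^B(0)}\le Cq$. By \eqref{eq:strong} and Prop.~\ref{prop:local}, whose proof applies to $L^B$, the function $L^B$ has a unique minimizer $\theta^B$, and $\norm{\theta^B}\le Cq<r_0$. For samples where $L^B$ has no such minimizer, set $\theta^B:=0$. Then $\theta^B$ is independent of $(Z_i)_{i\in B}$.

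Suppose that $\theta^B\in\dom L_n$, and let $\bar H_B:=\sum_{i\in B}\int_0^1H(t\theta^B;Z_i)\,dt$. We have $nS_n(\theta^B)=\sum_{i\in B}\xi_i+\bar H_B\theta^B$. So \eqref{eq:strong}, applied to $L_n$, gives
\begin{equation}\label{eq:loo}
\norm{\theta_n-\theta^B}\le4\norm{S_n(\theta^B)}\le Cq\sqrt{m\Lambda_0/n}+4\norm{\bar H_B\theta^B}/n .
\end{equation}

\emph{Step 3. Case (a).}
For a fixed unit $u$, Jensen's inequality gives $\E e^{u^\top Au/K_2}\le u^\top\E e^{A/K_2}u\le e$. Let $e_1$ be the first basis vector. By independence, Lem.~\ref{lem:matrix}(b) and a union bound, we may assume that, for all $i$,
\[
\norm{A_i}\le C\Lambda,\qquad\norm{e_1}^2_{A_i}\le C\Lambda_0,\qquad\norm{\theta^{\{i\}}}_{A_i}^2\le C\Lambda_0q^2 .
\]
For any fixed $C_1$ we claim that
\begin{equation}\label{eq:claim}
\norm y\le C_1q\ \text{ and }\ \norm y_{A_i}\le C_1q\sqrt{\Lambda_0}\quad\Longrightarrow\quad N_i(y)\le\eta .
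\end{equation}
Indeed, let $y_0:=2C_1qe_1$. Both $y_0$ and $y+y_0$ have Euclidean norm in $[C_1q,3C_1q]$ and $A_i$-norm at most $Cq\sqrt{\Lambda_0}$. Hence $N_i(y)\le N_i(y+y_0)+N_i(y_0)\le C\rho q\Lambda_0^\alpha\le\eta$.

Apply \eqref{eq:claim} to $\theta^{\{i\}}$. By Lem.~\ref{lem:stable}, this point lies in $\dom L_n$, and $\bar H_{\{i\}}\preceq2A_i$. Thus
\[
\norm{\bar H_{\{i\}}\theta^{\{i\}}}\le2\norm{A_i}^{1/2}\norm{\theta^{\{i\}}}_{A_i}\le Cq\sqrt{\Lambda\Lambda_0}.
\]
As $\Lambda\le n$, \eqref{eq:loo} gives $\norm{\theta_n-\theta^{\{i\}}}\le Cq\sqrt{\Lambda_0/n}$, and therefore
\[
\norm{\theta_n}_{A_i}\le\norm{\theta^{\{i\}}}_{A_i}+\norm{A_i}^{1/2}\norm{\theta_n-\theta^{\{i\}}}\le Cq\sqrt{\Lambda_0}.
\]
Now apply \eqref{eq:claim} to $\theta_n$. We obtain
\begin{equation}\label{eq:each}
e^{-\eta}A_i\preceq H(t\theta_n;Z_i)\preceq e^\eta A_i\quad\text{for all }i\text{ and all }t\in[0,1].
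\end{equation}
Together with \eqref{eq:hess0}, this proves case (a).

\emph{Step 4. Case (b).}
The segment $[0,\theta^B]$ lies in $\Theta_r$, hence in $\dom L_n$. Lem.~\ref{lem:stable} for $L$ gives $e^{-\eta}I_d\preceq H(\theta)\preceq e^\eta I_d$ on this segment. Condition on the observations outside $B$ and apply Lem.~\ref{lem:matrix}(b) at the points $t\theta^B$. Jensen's inequality in $t$ gives $\E\exp(\norm{\bar H_B}/(2K_2))\le de^{|B|}$. By the choice of $m$ and a union bound, we may assume that, for all blocks,
\begin{equation}\label{eq:block}
\norm{\bar H_B}\le Cm,\qquad(1-\eta)H(\theta^B)\preceq\frac1{|B|}\sum_{i\in B}H(\theta^B;Z_i)\preceq(1+\eta)H(\theta^B).
\end{equation}
In particular, $\norm{H(\theta^B;Z_i)}\le Cm$ for $i\in B$. Since $\Lambda_0\le m$, \eqref{eq:loo} gives $\norm{\theta_n-\theta^B}\le Cqm/\sqrt n$. Apply Lem.~\ref{lem:stable} to $\ell(\cdot;Z_i)$ with base point $\theta^B$. The seminorm of $\theta_n-\theta^B$ is at most
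\[
C\rho m^\alpha\cdot qm/\sqrt n=C\rho q\sqrt{m^\nu/n}\le\eta .
\]
So $H(\theta_n;Z_i)$ lies between $e^{-\eta}H(\theta^B;Z_i)$ and $e^\eta H(\theta^B;Z_i)$ for all $i\in B$. Sum over $i$ and over the blocks, and use \eqref{eq:block}.
\end{proof}

\subsection{Consistency of $d_{n,\delta}$}

\begin{proof}[Proof of Prop.~\ref{prop:dn}]
We continue on the event of case (a) and put $x:=\log(2/\delta)$. On $n\times d$ matrices, consider the norm $\norm{\mathbf M}_\delta:=\norm{\mathbf M}_F+\sqrt{2x}\norm{\mathbf M}$. Let $\mathbf S(\theta)$ have rows $S(\theta;Z_i)^\top/\sqrt n$. Then $\sqrt{d_{n,\delta}}=\norm{\mathbf S(\theta_n)H_n(\theta_n)^{-1/2}}_\delta$, which is within a factor $1\pm C\eta$ of $\norm{\mathbf S(\theta_n)}_\delta$.

By \eqref{eq:each}, $\norm{S(\theta_n;Z_i)-\xi_i}^2\le4\norm{A_i}\norm{\theta_n}_{A_i}^2$. Averaging gives $\norm{\mathbf S(\theta_n)-\mathbf S(0)}_F^2\le C\Lambda q^2$, and hence
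\[
\norm{\mathbf S(\theta_n)-\mathbf S(0)}_\delta\le C\sqrt{x\Lambda/n}\,\sqrt{d_\delta}\le\eta\sqrt{d_\delta}.
\]
The variable $\norm{\xi_i}^2$ has mean $d_\star$ and $\psi_1$-norm at most $Cd_\star$. By Bernstein's inequality we may assume that $|\norm{\mathbf S(0)}_F^2-d_\star|\le\eta d_\star$.

For the spectral norm we use the matrix deviation inequality \cite{lmpv}. Let $\mathbf X$ have $n$ independent isotropic rows with $\psi_2$-norm at most $K_1$, let $\mathcal T\subset\R^d$ be bounded, and let $g\sim\mathcal N(0,I_d)$. Then, with probability at least $1-2e^{-t^2}$,
\[
\sup_{y\in\mathcal T}\big|\norm{\mathbf Xy}-\sqrt n\norm y\big|\le CK_1^2\Big(\E\sup_{y\in\mathcal T}|g^\top y|+t\sup_{y\in\mathcal T}\norm y\Big).
\]
Take the rows $\Omega_\star^{-1/2}\xi_i$, and let $\mathcal T$ be the image of the unit sphere under $\Omega_\star^{1/2}$. We may then assume that $|\norm{\mathbf S(0)}-\norm{\Omega_\star}^{1/2}|\le Cq$. Since $C\sqrt x\,q\le\eta\sqrt{d_\delta}$, these estimates give $|d_{n,\delta}/d_\delta-1|\le C\eta$. The coverage follows from \eqref{eq:err} and $H_n(\theta_n)\preceq(1+C\eta)I_d$.
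\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
It suffices to treat $\lambda=1$, since the substitution $\theta\mapsto\sqrt\lambda\theta$ preserves $\rho,\sigma,\kappa,\gamma$ and $\Omega_\star$. All our losses have the form $\Psi(\theta)-\xi^\top\theta$. Here $\xi\sim\mathcal N(0,\Omega)$, and $\Psi$ is an independent random convex function on $\R^d$ with $\nabla\Psi(0)=0$ and $\E\nabla^2\Psi(0)=I_d$. Let $\bar\xi:=P_n\xi$. There is an absolute constant $c_1\in(0,1)$ such that
\begin{equation}\label{eq:gauss}
\Prob(\norm{\bar\xi}\ge\tau)\ge4\sqrt\delta,\qquad\tau:=\sqrt{c_1d_\delta/n}.
\end{equation}
Indeed, $\sqrt n\bar\xi$ has the law of $\xi$. We have $\Prob(\norm\xi^2\le td_\star)\le e\,\E e^{-\norm\xi^2/(td_\star)}\le e(1+2/t)^{-1/2}$, which is at most $1/2$ for small $t$. Also $\Prob(\norm\xi^2\ge t\norm\Omega)\ge e^{-t}/2$ by the Gaussian tail along a top eigenvector, and this is at least $4\sqrt\delta$ for $t=\log(2/\delta)/25$. Use the first bound if $d_\star\ge\norm\Omega\log(2/\delta)$, and the second otherwise.

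In (a) and (b) it suffices to give one model for each of the two terms in the bound on $n$.

\emph{Step 1. The first term in (a) and (b).}
Take $\Psi(\theta)=\frac12\theta^\top A\theta$, whose third derivative vanishes. If $P_nA$ is singular, then almost surely $L_n$ has no minimizer.

For (a), let $A/\sigma^2$ be diagonal with independent Bernoulli$(\sigma^{-2})$ entries. If $n\le\frac12\sigma^2\log(d/(2\delta))$, each diagonal entry of $P_nA$ vanishes with probability at least $e^{-2n/\sigma^2}\ge2\delta/d$. So $P_nA$ is singular with probability at least $1-e^{-2\delta}>\delta$.

For (b), let $A=(\kappa/3)WXX^\top$, with independent $X\sim\mathcal N(0,I_d)$ and $W\sim$ Bernoulli$(3/\kappa)$. Then $P_nA$ is singular whenever $\sum_iW_i<d$. This has probability at least $1/2$ if $n\le\kappa d/6$. It has probability at least $e^{-6n/\kappa}>\delta$ if $n<\kappa\log(1/\delta)/6$.

\emph{Step 2. The second term in (a) and (b).}
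The function $h(\theta):=\sqrt{1+\norm\theta^2}$ is convex, with $\nabla^2h(0)=I_d$, $\norm{\nabla h}\le1$ and $|D^3h[v,v,u]|\le6\norm v^2\norm u$. Define
\[
\eta:=\frac{c_1}{9C_0},\qquad s:=\frac{6\eta^{-\nu/2}}{\rho\sigma^{\nu-2}},\qquad
f(\theta):=\frac\eta2\norm\theta^2+(1-\eta)s^2h(\theta/s).
\]
Let $\Psi:=\sigma^2Wf$ with $W\sim$ Bernoulli$(\sigma^{-2})$. The Hessian of $\sigma^2f$ is at least $\eta\sigma^2I_d$, and its third derivative is bounded by $6\sigma^2/s=\rho(\eta\sigma^2)^{\nu/2}$. So Asm.~\ref{a:gsc} holds with constant $\rho$. Since $A=\sigma^2WI_d$, we have $\norm{\E A^2}=\kappa=\sigma^2$ and $\gamma=\rho\sigma^{\nu-2}$. With a suitable choice of $\rho$ and $\sigma$, this model therefore serves for (b) as well.

If $n\le2c\rho^2\sigma^{2(\nu-2)}d_\delta$ and $c$ is small, then $s\le\tau/4$. By \eqref{eq:gauss} and Markov's inequality, the event $\{\norm{\bar\xi}\ge\tau,\ \sigma^2P_nW\le2\}$ has probability greater than $\delta$. On this event $\norm{P_n\nabla\Psi(\theta)}\le2\eta\norm\theta+\tau/2$ for all $\theta$. So any minimizer has $\norm{\theta_n}\ge\tau/(4\eta)$. Moving from $0$ in the direction of $\bar\xi$ shows that
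\[
2[L_n(0)-\inf L_n]\ge\sup_{t\ge0}(\tau t-2\eta t^2)=\tau^2/(8\eta).
\]
Both statistics are thus at least $\tau^2/(8\eta)>C_0d_\delta/n$.

\emph{Step 3. Part (c).}
We use a rare loss whose curvature rises steeply. Put
\[
p:=\sqrt\delta/n,\quad a:=\log(1/p),\quad b:=\tau/3,\quad J:=10C_0/c_1,\quad T:=Jn .
\]
Then $a\ge1$ and $\frac13\log(2n/\delta)\le a\le\log(2n/\delta)$. For small $c$, the two bounds on $n$ give
\begin{equation}\label{eq:ab}
a(2J)^{2/\alpha}\le n/2,\qquad \pi a^{-\alpha}/(2b)\le\alpha\rho .
\end{equation}
Define $k(\theta):=a^{-\alpha}\cos^2(\frac{\pi\theta}{2b})+T^{-\alpha}\sin^2(\frac{\pi\theta}{2b})$ on $[0,b]$, and extend it by constants to a $C^1$ function on $\R$. Let $f(0)=f'(0)=0$ and $f'':=k^{-1/\alpha}$. Thus $f''$ increases from $a$ to $T$ on $[0,b]$. By \eqref{eq:ab}, $|k'|\le\alpha\rho$, which means that $|f'''|\le\rho(f'')^{\nu/2}$. For $t\in[0,1]$ we have $k(b(1-t))\ge a^{-\alpha}t^2$. Splitting the integral at $t=1/(2J)$, we get
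\[
f'(b)\le b\int_0^1\min\{T,at^{-2/\alpha}\}\,dt\le b\Big(\frac T{2J}+a(2J)^{2/\alpha}\Big)\le nb .
\]
Let $\Psi:=f$ with probability $p$. Otherwise let $\Psi(\theta):=U\theta^2/2$, where $U$ is uniform on $\{0,2(1-pa)/(1-p)\}\subset[0,2]$. Then $\E A=1$ and $\E e^A\le1+e^2$, so Asm.~\ref{a:hess} holds with $r=0$ and $K_2=3$.

Consider the event that exactly one observation has $\Psi=f$ and that $\bar\xi\ge\tau$. By \eqref{eq:gauss} and symmetry, its probability is at least $np(1-np)\cdot2\sqrt\delta>\delta$. On this event $L_n$ is strongly convex and $L_n'(b)\le2b+b-\tau=0$. Hence $\theta_n\ge b$ and $H_n(\theta_n)\ge T/n=J$. We conclude that $n\theta_n^2H_n(\theta_n)\ge nJb^2>C_0d_\delta$.
\end{proof}

\section{Examples and applications}

\begin{proof}[Proof of Cor.~\ref{cor:logistic}]
We use the original coordinates. Since $|\varphi'''|\le\varphi''$, Asm.~\ref{a:gsc2} holds with $\nu=2$ and $R(u;z)=|u^\top x|$. Since $(\log\varphi'')''=-2\varphi''<0$, reweighting the law of $X$ by $\varphi''(\theta_\star^\top x)/p$ gives a log-concave probability measure. If $\norm u_{H_\star}=1$, then $u^\top X$ has second moment $1/p$ under this measure. By Borell's lemma \cite{borell}, linear forms satisfy $\norm\cdot_{L^k}\le Ck\norm\cdot_{L^2}$ for $k\ge2$ under any log-concave measure. Hence
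\[
m_k:=\sup_{\norm u_{H_\star}=1}\E\big[\varphi''(\theta_\star^\top X)|u^\top X|^k\big]\le(Ck)^kp^{1-k/2}.
\]
In particular, $\gamma^2=m_3^2\le C/p$ and $\kappa\le m_4\le C/p$.

The residual $Y-\varphi'(\theta_\star^\top X)$ lies in $[-1,1]$, and given $X$ it has mean zero and variance $\varphi''(\theta_\star^\top X)$. So $\E|u^\top S(\theta_\star;Z)|^k\le m_k$ for $k\ge2$. Let $\bar d:=d+\log(1/\delta)$. Apply Bernstein's inequality on a $1/2$-net of the $H_\star$-unit sphere with at most $5^d$ points. With probability at least $1-\delta/2$,
\[
\norm{S_n(\theta_\star)}_{H_\star^{-1}}\le C\Big(\sqrt{\bar d/n}+\bar d/(n\sqrt p)\Big).
\]
Thus $C\bar d$ is a score bound for $n\ge\bar d/p$. Thm.~\ref{thm:affine} with $\eps=1$ gives existence and the first two bounds.

For the excess risk, use $\varphi''(s+t)\le e^{|t|}\varphi''(s)$. For $\norm u_{H_\star}=1$ and $0\le t\le c\sqrt p$, with $c$ a small absolute constant,
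\[
u^\top\nabla^2L(\theta_\star+tu)u\le\sum_{k\ge0}\frac{t^km_{k+2}}{k!}\le C .
\]
If the constant in the sample size is large enough, then $\norm{\theta_n-\theta_\star}_{H_\star}\le c\sqrt p$, and Taylor's formula gives the third bound.

Finally, a log-concave density on $\R$ with mean zero and variance one is at least $c$ on $[-c,c]$ \cite{lv}. In the isotropic case this gives $\Prob(|\theta_\star^\top X|\le1)\ge c^2/B$, and so $p\ge\varphi''(1)c^2/B$.
\end{proof}

\section{Technical tools}
\label{sec:tools}

\subsection{Properties of generalized self-concordant functions}

The following lemma is a variant of the Hessian comparison in \cite[Prop.~8]{sun}. Its new feature is that the comparison is governed by a seminorm.

\begin{lemma}\label{lem:stable}
Let $f$ be convex and $C^3$ on an open convex set $\mathcal U$, and write $\norm\cdot_\theta:=\norm\cdot_{\nabla^2f(\theta)}$. Suppose that $\nu\ge2$ and $|D^3f(\theta)[v,v,u]|\le R(u)\norm u_\theta^{\nu-2}\norm v_\theta^2$ for all $\theta\in\mathcal U$, all $v$ and all $u\ne0$, where $R(u)<\infty$. Then the kernel of $\nabla^2f$ is constant on $\mathcal U$. For each $\theta_0\in\mathcal U$ there is a seminorm $N$ with $N(y)\le2\nu R(y)\norm y_{\theta_0}^{\nu-2}$ for $y\ne0$, such that
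\[
e^{-N(y)}\nabla^2f(\theta_0)\preceq\nabla^2f(\theta_0+y)\preceq e^{N(y)}\nabla^2f(\theta_0)
\]
whenever $N(y)<1$ and $\theta_0+y\in\mathcal U$. If $f$, extended by $+\infty$, is lower semicontinuous, then $N(y)<1$ implies $\theta_0+y\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $y\neq0$ and $\theta_0+y\in\mathcal U$. Put $\psi_v(t):=\norm v^2_{\theta_0+ty}$ for $t\in[0,1]$. Then $|\psi_v'|\le K\psi_v$, where $K:=\max_tR(y)\norm y^{\nu-2}_{\theta_0+ty}$ is finite and does not depend on $v$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:gronwall}
\psi_v(t')\le e^{K|t'-t|}\psi_v(t)\quad\text{for all }t,t'\in[0,1].
\end{equation}
This proves the claim about kernels. Let $\mathcal V:=\{\theta\in\mathcal U:\nabla^2f(\theta)\preceq e^{2/\nu}\nabla^2f(\theta_0)\}$ and
\[
N(y):=\frac\nu2\sup\big\{|D^3f(\theta)[v,v,y]|:\ \theta\in\mathcal V,\ \norm v_\theta\le1\big\}\le\frac{e\nu}2R(y)\norm y_{\theta_0}^{\nu-2}.
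\]
As a finite supremum of absolute values of linear forms, $N$ is a seminorm.

Suppose that $N(y)<1$. Let $t_0$ be the largest $t\le1$ with $[\theta_0,\theta_0+ty]\subset\mathcal V$. On $[0,t_0]$ we have $|\psi_v'|\le(2/\nu)N(y)\psi_v$, so
\[
e^{-2N(y)/\nu}\psi_v(0)\le\psi_v(t_0)\le e^{2N(y)/\nu}\psi_v(0).
\]
Since $e^{2N(y)/\nu}<e^{2/\nu}$, \eqref{eq:gronwall} would let us increase $t_0$ if it were less than $1$. Thus $t_0=1$, and the comparison follows from $\nu\ge2$.

For the last claim, suppose that $N(y)<1$ and that the segment first leaves $\mathcal U$ at $t_1\le1$. The comparison bounds the Hessian, and hence $f$, on the part $t<t_1$. Lower semicontinuity gives $f(\theta_0+t_1y)<\infty$, a contradiction.
\end{proof}

\subsection{Concentration of random vectors and matrices}

\begin{lemma}\label{lem:matrix}
Let $X_1,\dots,X_m$ be i.i.d.\ positive semi-definite $d\times d$ matrices with average $\bar X$.
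\begin{enumerate}
\item[(a)] If $\E X_1\succeq\mu I_d$ and $\E X_1^2\preceq\sigma^2I_d$, then $\Prob(\lambda_{\min}(\bar X)\le\mu-t)\le de^{-mt^2/(2\sigma^2)}$ for $t>0$.
\item[(b)] If $\E X_1=I_d$ and $\E e^{X_1/K}\preceq eI_d$ with $K\ge1$, then $\E e^{m\norm{\bar X}/K}\le de^m$. Moreover, for $0<t\le1$, we have $\Prob(\norm{\bar X-I_d}>t)\le2de^{-mt^2/(11K^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bound $\E\Tr\exp(\lambda\sum_iX_i)\le d\norm{\E e^{\lambda X_1}}^m$ for $\lambda\in\R$ \cite{aw}. In (a), $\norm{\E e^{-\lambda X_1}}\le\exp(-\lambda\mu+\lambda^2\sigma^2/2)$ for $\lambda\ge0$. Apply Markov's inequality with $\lambda=t/\sigma^2$.

In (b), the choice $\lambda=1/K$ gives the first claim. For $0\le\lambda\le1/K$ and $a\ge0$ we have $e^{\lambda a}\le1+\lambda a+\lambda^2K^2e^{a/K}$. So $\norm{\E e^{\lambda X_1}}\le\exp(\lambda+e\lambda^2K^2)$, and $\lambda=t/(2eK^2)$ bounds the upper tail. The lower tail follows from (a) with $\sigma=2K$.
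\end{proof}

\begin{lemma}[PAC-Bayesian inequality; see \cite{ac,oliveira}]\label{lem:pac}
Let $f(y;z)$ be measurable, with $\psi(y):=\log\E e^{f(y;Z)}$ finite. Fix $s,x>0$ and let $\pi_v:=\mathcal N(v,s^2I_d)$. Assume that $\psi$ and all $f(\cdot;z)$ are integrable under every $\pi_v$. Then, with probability at least $1-e^{-x}$,
\[
\int P_nf(y;\cdot)\,\pi_v(dy)\le\int\psi\,d\pi_v+\frac1n\Big(\frac{\norm v^2}{2s^2}+x\Big)\quad\text{for all }v\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $h(y):=n(P_nf(y;\cdot)-\psi(y))$. The variable $\int e^h\,d\pi_0$ has mean one, so it is at most $e^x$ with probability at least $1-e^{-x}$. By Jensen's inequality, $\int h\,d\pi_v\le\log\int e^h\,d\pi_0+\mathrm{KL}(\pi_v\Vert\pi_0)$. The divergence equals $\norm v^2/(2s^2)$.
\end{proof}

\begin{lemma}\label{lem:anti}
For any seminorm $N$, any $u\in\R^d$ and any centered Gaussian vector $g$, we have $\Prob(N(3u+g)<N(u))\le1/4$.
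\end{lemma}

\begin{proof}
We may assume that $N(u)=1$. Choose a linear form $l$ with $|l|\le N$ and $l(u)=1$. The event implies $l(g)\in(-4,-2)$. A centered Gaussian density is at most $1/(|t|\sqrt{2\pi e})$ at the point $t$, whatever its variance. So the probability is at most $1/\sqrt{2\pi e}<1/4$.
\end{proof}

\end{document}
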